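\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\Ray}{\operatorname{Ray}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Stable divisors of horospherical varieties]{On the stable divisors of normal horospherical $G$-varieties of complexity one}
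\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal horospherical $G$-variety of complexity one. Langlois and Terpereau showed that the $G$-stable prime divisors of $X$ correspond to the vertices and to certain extremal rays of its colored divisorial fan. We give a short proof of this theorem, carried out in the coordinate ring of a chart. It rests on the existence of fixed vectors for unipotent groups and on the Riemann--Roch theorem for curves. The class group and the canonical class of $X$ are then obtained by direct computation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero, and fix a connected simply-connected reductive group $G$ with a Borel subgroup $B$. The \emph{complexity} of a $G$-variety is the minimal codimension of its $B$-orbits. A $G$-variety is \emph{horospherical} if each of its points is fixed by some maximal unipotent subgroup of $G$. By the work of Timashev \cite{Ti97,Ti11}, which builds on that of Luna and Vust \cite{LV}, a normal horospherical $G$-variety of complexity one is encoded by a colored divisorial fan.

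The central result of Langlois and Terpereau \cite[Th.~2.11]{LT16} reads off the $G$-stable prime divisors from this fan. There is one for each vertex of a polyhedral coefficient, and one for each extremal ray of a tail cone that avoids the colors and, over a complete curve, the degree polyhedron. Their formulas for the class group and the canonical class depend on this parametrization. The purpose of this article is to give it a simpler proof.

The earlier approaches are the following.
\begin{itemize}
\item For torus actions, the parametrization is due to Flenner and Zaidenberg \cite{FZ} in dimension two, and to Petersen and S\"u\ss{} \cite[Prop.~3.13]{PS} in general. The proof in \cite{PS} uses the orbit decomposition of Altmann and Hausen \cite{AH}.
\item The proof in \cite{LT16} starts from the classification of all $G$-stable subvarieties. It reduces to \cite{PS} by decoloration and parabolic induction. It then finds the contracted divisors by localizing polyhedral divisors and applying the theory of spherical embeddings. See \cite{La} for an extension to varieties with spherical orbits.
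\item If $G/H$ is the general orbit, one may describe the variety by a divisorial fan for the torus $N_G(H)/H$, and again apply \cite{PS}. Such fans were found by Altmann, Kiritchenko and Petersen \cite{AKP} in complexity zero, and by Langlois and Terpereau \cite[\S 3]{LT17} for complete rational varieties of complexity one.
\item For an arbitrary normal $G$-variety, Timashev regards the algebra of a chart as a Krull ring, and characterizes its essential $G$-valuations by a condition (W) on $B$-eigenvectors; see \cite[\S 13]{Ti11} (Prop.~13.1 of the arXiv version). Combined with the convex geometry of hypercones in \cite[\S 16]{Ti11}, this also yields the parametrization. The passage from arbitrary functions to $B$-eigenvectors relies on Knop's approximation lemma for invariant valuations \cite{Kn93}, and through it on the representation theory of $G$.
\end{itemize}

Our proof is closest to the last approach. We take from it the use of Krull rings, and we take from \cite{AKP,LT17} the grading defined by $N_G(H)/H$. The simplification comes from combining the two. The valuation attached to a ray depends only on the degree of a homogeneous function. Its redundancy can therefore be tested on a single function in each degree, and a vector fixed by the unipotent radical of $B$ will do. One computation then discards both the rays that meet a color and the rays that meet the degree polyhedron. For each remaining valuation, Riemann--Roch provides a function with a pole there and nowhere else, which is a direct verification of (W).

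From the classification theory we use only the construction of the variety from its fan, which is needed to state the theorem. No auxiliary birational model, description of orbits or approximation lemma is required, and the torus case is proved along with the others.

In the first part we recall this construction. In the second part, \S\ref{lemmas} contains two short lemmas on valuations, and \S\ref{param} the parametrization (Theorem~\ref{main}) and the class group (Corollary~\ref{class}). The canonical class (Theorem~\ref{canonical}) is computed in \S\ref{can}. We do not revisit the criteria on singularities given in \cite{LT16}.

\begin{notation}
Varieties are irreducible and separated. We write $B=TU$, with $T$ a maximal torus and $U$ the unipotent radical. A \emph{$G$-divisor} is a $G$-stable prime divisor. The valuation of a prime divisor $D$ on a normal variety is $v_D$, and the ring of a valuation $w$ is $\OO_w$. By separatedness $v_D$ determines $D$. Hence, on a $G$-variety, $D$ is $G$-stable if and only if $v_D$ is $G$-invariant.
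\end{notation}

\section{Preliminaries}

This part fixes the setting, which is that of \cite[\S 1]{LT16}. A horospherical $G$-variety of complexity one is $G$-birational to a product $Z=C\times G/H$, where $C$ is a smooth projective curve with trivial action and $H$ is a closed subgroup containing $U$; see \cite[Satz~2.2]{Kn90}. We fix such a $Z$.

\subsection{Horospherical homogeneous spaces}

The normalizer $P=N_G(H)$ is the parabolic subgroup given by a subset $I$ of the set $S$ of simple roots, and $K=P/H$ is a torus. Let $M$ be the character lattice of $K$ and $N$ the dual lattice. The right action of $K$ on $G/H$ commutes with $G$ and makes $\pi:G/H\to G/P$ a $K$-torsor.

Let $\Omega\subset G/P$ be the open Bruhat cell, which is an affine space and a single $U$-orbit. Choose $x_0\in G/H$ above its $T$-fixed point. The stabilizer of $\pi(x_0)$ in $U$ has no non-trivial homomorphism to $K$, so it fixes $x_0$. Thus $Ux_0$ is a section of $\pi$ over $\Omega$, and
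\[
Bx_0=\pi^{-1}(\Omega)\simeq\Omega\times K,
\]
where $B$ acts on the second factor through a surjection $B/U\to K$. The $B$-eigenvectors of $k(Z)$ are therefore the products of an element of $k(C)^\star$ and a character $m\in M$. For each $m$ we fix one such product $\chi^m$, with $\chi^{m+m'}=\chi^m\chi^{m'}$. The ring
\[
R:=k(C)\otimes_k k[Bx_0]=\bigoplus_{m\in M}R_m,\qquad R_m=\bigl(k(C)\otimes_k k[\Omega]\bigr)\chi^m,
\]
is factorial, and its units are the $f\chi^m$ with $f\in k(C)^\star$. The $R_m$ are the weight spaces of $K$. Each of them is a rational $U$-module, and
\begin{equation}\label{invariants}
R_m^U=k(C)\chi^m.
\end{equation}

\subsection{Models, colors, and valuations}

\subsubsection{}\label{colors}
The \emph{colors} are the preimages $D_\alpha\subset Z$ of the Schubert divisors $E_\alpha\subset G/P$, for $\alpha\in S\setminus I$. A color $D$ defines a vector $\varrho(D)\in N$ by
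\[
v_D(f\chi^m)=\langle m,\varrho(D)\rangle\qquad(f\in k(C)^\star,\ m\in M).
\]
The other prime divisors of $Z$ that dominate $C$ correspond to the prime elements of $R$. We denote by $\HH$ the set of their valuations, so that $R=\bigcap_{w\in\HH}\OO_w$. Since $G$ is transitive on the fibers of $Z\to C$, neither the colors nor the elements of $\HH$ are $G$-invariant.

A \emph{$G$-model} of $Z$ is a normal $G$-variety $X$ with a $G$-equivariant birational map to $Z$. This map identifies a $G$-stable open subset of $X$ with $C'\times G/H$, for some dense open $C'\subset C$. So the prime divisors of $X$ are the $G$-divisors, the closures of the colors (still written $D_\alpha$), and one divisor for each element of $\HH$.

\subsubsection{}\label{valuations}
For $z\in C$ and $(u,l)\in N\times\ZZ_{\geq0}$, the symbol $[(z,u,l)]$ stands for the $G$-invariant discrete valuation of $k(Z)$ such that
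\[
f\chi^m\longmapsto\langle m,u\rangle+l\ord_z f\qquad(f\in k(C)^\star,\ m\in M).
\]
These values determine it \cite[Cor.~19.13]{Ti11}, and Lemma~\ref{formula} below will write it down. When $l=0$ it does not depend on $z$.

\subsection{Colored polyhedral divisors}

\subsubsection{}
Let $\sigma\subset N_\QQ$ be a strongly convex polyhedral cone and $C_0\subset C$ a dense open subset. A \emph{colored $\sigma$-polyhedral divisor} on $C_0$ is a pair $(\D,\F)$ of the following kind. The set $\F$ consists of colors, and $\varrho(\F)\subset\sigma\setminus\{0\}$. In the formal sum $\D=\sum_{z\in C_0}\Delta_z\cdot[z]$, each $\Delta_z\subset N_\QQ$ is the sum of $\sigma$ and a non-empty polytope, and $\Delta_z=\sigma$ for almost all $z$. Writing $\Delta_z(0)$ for the set of vertices of $\Delta_z$, we put
\[
\D(m)=\sum_{z\in C_0}\ \min_{v\in\Delta_z(0)}\langle m,v\rangle\cdot[z].
\]
We use this formula for all $m\in M_\QQ$, and not only for $m$ in the dual cone $\sigma^\vee$.

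If $C_0$ is affine, the pair is always \emph{proper}. If $C_0=C$, it is \emph{proper} when the polyhedron $\deg\D=\sum_z\Delta_z$ is strictly contained in $\sigma$, and $\D(m)$ has a principal positive multiple for each $m\in\sigma^\vee$ with $\deg(\D(m))=0$. In this case $0\notin\deg\D$, because $\deg\D+\sigma=\deg\D$.

\subsubsection{}\label{charts}
Let $(\D,\F)$ be proper, and let $\Ver(\D)$ be the set of pairs $(z,v)$ with $z\in C_0$ and $v\in\Delta_z(0)$. Let $\mu(v)$ be the least positive integer with $\mu(v)v\in N$. An extremal ray $\rho$ of $\sigma$ is identified with its primitive vector. Put
\[
w_{(z,v)}=[(z,\mu(v)v,\mu(v))]\qquad\text{and}\qquad w_\rho=[(\cdot,\rho,0)].
\]
These valuations are pairwise distinct and have value group $\ZZ$. They define the algebra
\begin{equation}\label{algebra}
A=R\ \cap\bigcap_{D\in\F}\OO_{v_D}\ \cap\bigcap_{(z,v)\in\Ver(\D)}\OO_{w_{(z,v)}}\ \cap\ \bigcap_{\rho}\OO_{w_\rho},
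\end{equation}
where $\rho$ runs over all the extremal rays of $\sigma$.

Timashev's construction is as follows; see \cite[Th.~12.6, Th.~13.8 and \S16.4]{Ti11}. The scheme $X_0(\D)=\Spec A$ is a normal affine variety with function field $k(Z)$, called a \emph{chart}. A \emph{colored divisorial fan} is a finite family $\Sigma=\{(\D^i,\F^i)\}_{i\in J}$ of proper colored polyhedral divisors subject to gluing conditions, whose form will not matter here. It defines a $G$-model $X(\Sigma)$ in which the charts are open and
\[
X(\Sigma)=\bigcup_{i\in J}G\cdot X_0(\D^i).
\]
All $G$-models of $Z$ arise in this way.

\section{Main results}

\subsection{Two lemmas on valuations}\label{lemmas}

Put $Y=C\times G/P$, so that $k(Z)$ is the fraction field of $\bigoplus_m k(Y)\chi^m$. For $z\in C$, we extend $\ord_z$ to $k(Y)$ as the order along $\{z\}\times G/P$. The first lemma says that the invariant valuations respect the grading; compare \cite[\S 3]{LT17}, where this is deduced from \cite{AKP,PS}.

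\begin{lemma}\label{formula}
The valuation $w=[(z,u,l)]$ is given by
\[
w\Bigl(\sum_m a_m\chi^m\Bigr)=\min_{a_m\neq0}\bigl(\langle m,u\rangle+l\ord_z a_m\bigr)\qquad(a_m\in k(Y)).
\]
\end{lemma}

\begin{proof}
The right-hand side is a Gauss extension of $l\ord_z$ to a Laurent polynomial ring. It defines a valuation of $k(Z)$ with the required values on the $f\chi^m$, so we only have to check $G$-invariance. For $g\in G$, the quotient $(g\cdot\chi^m)/\chi^m$ lies in $k(G/H)^K=k(G/P)$, and so $\ord_z$ vanishes on it. As $\ord_z$ is $G$-invariant on $k(Y)$, applying $g$ changes no term of the minimum.
\end{proof}

The second lemma is a classical fact on Krull rings; see \cite[\S 12]{Mat}.

\begin{lemma}\label{krull}
Let $\Spec A$ be a normal affine variety. Let $\VV$ be a set of valuations of its function field, with value group $\ZZ$, such that $A=\bigcap_{w\in\VV}\OO_w$ and only finitely many $w\in\VV$ are negative on any given function.
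\begin{enumerate}[(i)]
\item The valuation of every prime divisor of $\Spec A$ belongs to $\VV$.
\item If $w$ is the only element of $\VV$ that is negative on some function $h$, then $w$ is the valuation of a prime divisor of $\Spec A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a prime divisor. Choose $h$ with $v_D(h)<0$, and let $w_1,\dots,w_r$ be the elements of $\VV$ that are negative on $h$. Suppose that none of them is $v_D$. A discrete valuation ring is a maximal subring of its fraction field, so the localization $\OO_{v_D}$ of $A$ is not contained in $\OO_{w_i}$. Hence there is $a_i\in A$ with $v_D(a_i)=0<w_i(a_i)$. For large $d$, the function $(a_1\cdots a_r)^dh$ lies in $A$ and has a pole along $D$, which is absurd. This proves (i). In (ii), the function $h$ is not in $A$. By normality it has a pole along some $D$, and (i) gives $v_D=w$.
\end{proof}

\subsection{Stable prime divisors and the class group}\label{param}

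\subsubsection{}
Let $(\D,\F)$ be a proper colored $\sigma$-polyhedral divisor on $C_0$. As in \cite{LT16}, let $\Ray(\D)$ be the set of extremal rays of $\sigma$ that are disjoint from $\varrho(\F)$ and, if $C_0=C$, from $\deg\D$.

The two conditions can be merged. If $C_0=C$, let $V$ be the finite set of all sums $\sum_{z\in C}v_z$ with $v_z\in\Delta_z(0)$. Then
\begin{equation}\label{degree}
\deg\D=\Conv(V)+\sigma\qquad\text{and}\qquad\deg(\D(m))=\min_{q\in V}\langle m,q\rangle\quad(m\in M_\QQ).
\end{equation}
Since $V\subset\sigma$, a face of $\sigma$ meets $\deg\D$ if and only if it meets $V$. If $C_0$ is affine, let $V=\emptyset$. In both cases
\[
Q:=\varrho(\F)\cup V
\]
is a finite subset of $\sigma\setminus\{0\}$, and \emph{$\Ray(\D)$ consists of the extremal rays that miss $Q$}.

For a colored divisorial fan $\Sigma$, we write $\Ver(\Sigma)$, $\Ray(\Sigma)$ and $C_\Sigma$ for the unions of the sets $\Ver(\D)$, $\Ray(\D)$ and $C_0$ over the members of $\Sigma$.

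\subsubsection{}
We can now prove the parametrization \cite[Th.~2.11]{LT16}. Recall that the \emph{colored datum} of a $G$-stable subvariety consists of the (hyper)cone spanned by the vectors of the $G$-divisors and colors containing it, together with the set of these colors. A $G$-divisor $D$ lies in no other prime divisor, so its colored datum is $(\QQ_{\geq0}v_D,\emptyset)$.

\begin{theorem}\label{main}
Let $\Sigma$ be a colored divisorial fan. There is a bijection
\[
\Ver(\Sigma)\sqcup\Ray(\Sigma)\longrightarrow\{G\text{-divisors of }X(\Sigma)\},\qquad(z,v)\mapsto D_{(z,v)},\quad\rho\mapsto D_\rho,
\]
such that $D_{(z,v)}$ and $D_\rho$ have valuations $w_{(z,v)}$ and $w_\rho$. Their colored data are thus $([(z,\QQ_{\geq0}(v,1))],\emptyset)$ and $(\rho,\emptyset)$.
\end{theorem}

\begin{proof}
The $G$-translates of the charts cover $X(\Sigma)$, so every $G$-divisor meets a chart. Fix $(\D,\F)\in\Sigma$, with algebra $A$ as in \eqref{algebra}, and put
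\[
W=\{w_{(z,v)}\mid(z,v)\in\Ver(\D)\}\cup\{w_\rho\mid\rho\in\Ray(\D)\}.
\]
It suffices to show that $W$ is the set of $G$-invariant valuations of prime divisors of $\Spec A$. We will apply Lemma~\ref{krull} to
\[
\VV=\HH\cup\{v_D\mid D\in\F\}\cup W.
\]
Its finiteness hypothesis holds because all but finitely many elements of $\VV$ are valuations of prime divisors of $Z$. Indeed, for almost all $z\in C_0$ the only vertex of $\Delta_z$ is $0$, and $w_{(z,0)}$ is the order along $\{z\}\times G/H$.

\emph{Step 1: the algebra $A':=\bigcap_{w\in\VV}\OO_w$ equals $A$.}
We have $A\subset A'\subset R$. The valuations in $W$ are $U$-invariant, and they are $K$-invariant by Lemma~\ref{formula}. The colors are also stable under $U$ and $K$. Hence $A'$ is the direct sum of the rational $U$-modules $A'_m=A'\cap R_m$.

Suppose that $A'_m\neq0$. As $U$ is unipotent, it fixes a non-zero element of $A'_m$, which by \eqref{invariants} has the form $f\chi^m$ with $f\in k(C)^\star$. For $D\in\F$ we get
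\[
\langle m,\varrho(D)\rangle=v_D(f\chi^m)\geq0.
\]
For $q=\sum_z v_z\in V$, using that $\div f$ has degree zero on $C$, we get
\[
\langle m,q\rangle=\sum_{z\in C}\bigl(\langle m,v_z\rangle+\ord_z f\bigr)=\sum_{z\in C}\frac{w_{(z,v_z)}(f\chi^m)}{\mu(v_z)}\geq0.
\]
So $m$ is non-negative on $Q$. An extremal ray $\rho\notin\Ray(\D)$ is spanned by an element of $Q$, and thus $\langle m,\rho\rangle\geq0$. By Lemma~\ref{formula}, $w_\rho$ takes the value $\langle m,\rho\rangle$ on \emph{every} non-zero element of $R_m$. Therefore $A'_m\subset\OO_{w_\rho}$ for all these rays, that is, $A'_m\subset A$.

By Lemma~\ref{krull}(i), the valuation of each prime divisor of $\Spec A$ now lies in $\VV$. If it is $G$-invariant, then it lies in $W$ by \S\ref{colors}.

\emph{Step 2: each $w\in W$ comes from a prime divisor.}
By Lemma~\ref{krull}(ii), it is enough to find a function $f\chi^m$ on which $w$ is the only negative element of $W$, and such that $m$ is positive on $Q$. Indeed, the elements of $\HH$ vanish on such a function, and the $v_D$ with $D\in\F$ are positive on it.

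Any $m\in M_\QQ$ that is positive on $Q$ can be rescaled by a positive integer so that it lies in $M$, takes integer values on all the vertices, and satisfies
\begin{equation}\label{RR}
0\neq H^0(C_0,\D(m))\subsetneq H^0(C_0,\D(m)+[z])\qquad\text{for all }z\in C_0.
\end{equation}
If $C_0$ is affine, then \eqref{RR} holds for any integral divisor. If $C_0=C$, then by \eqref{degree} we can make $\deg(\D(m))$ at least twice the genus of $C$, and \eqref{RR} follows from Riemann--Roch.

Let $w=w_\rho$ with $\rho\in\Ray(\D)$. An element of $\sigma^\vee$ that cuts out the face $\rho$ is positive on $Q$ and on the other extremal rays. Perturb it into a form $m$ that still satisfies these finitely many inequalities and has $\langle m,\rho\rangle<0$. Rescale $m$ as above and take $f\neq0$ in $H^0(C_0,\D(m))$. Then all the $w_{(z,v)}$ are non-negative on $f\chi^m$, so this function is as required.

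Let $w=w_{(z,v)}$. Choose $m$ whose minimum on $\Delta_z$ is attained only at $v$. Since $v+\sigma\subset\Delta_z$, the form $m$ is positive on $\sigma\setminus\{0\}$, hence on $Q$ and on all the extremal rays. Rescale $m$ and take $f$ in $H^0(C_0,\D(m)+[z])$ but not in $H^0(C_0,\D(m))$. The valuations of the vertices over $C_0\setminus\{z\}$ are non-negative on $f\chi^m$. At $z$ we have $\ord_z f=-\langle m,v\rangle-1$, so for $v'\in\Delta_z(0)$,
\[
w_{(z,v')}(f\chi^m)=\mu(v')\bigl(\langle m,v'-v\rangle-1\bigr).
\]
This is negative for $v'=v$. For $v'\neq v$ it is non-negative, because $\langle m,v'-v\rangle$ is a positive integer.
\end{proof}

\subsubsection{}
The presentation of the class group \cite[Cor.~2.12]{LT16} follows by Nagata's localization argument.

\begin{corollary}\label{class}
The group $\Cl(X(\Sigma))$ is the quotient of
\[
\Cl(C_\Sigma)\oplus\bigoplus_{(z,v)\in\Ver(\Sigma)}\ZZ D_{(z,v)}\oplus\bigoplus_{\rho\in\Ray(\Sigma)}\ZZ D_\rho\oplus\bigoplus_{\alpha\in S\setminus I}\ZZ D_\alpha
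\]
by the following relations, for $z\in C_\Sigma$ and $m\in M$:
\begin{gather}
[z]=\sum_{v\,:\,(z,v)\in\Ver(\Sigma)}\mu(v)D_{(z,v)},\label{rel1}\\
\sum_{(z,v)}\mu(v)\langle m,v\rangle D_{(z,v)}+\sum_\rho\langle m,\rho\rangle D_\rho+\sum_\alpha\langle m,\varrho(D_\alpha)\rangle D_\alpha=0.\label{rel2}
\end{gather}
\end{corollary}

\begin{proof}
Since $R$ is factorial, the components of a divisor that belong to $\HH$ can be removed by subtracting a principal divisor. By \S\ref{colors} and Theorem~\ref{main}, the class group is therefore generated by the $D_{(z,v)}$, $D_\rho$ and $D_\alpha$. A principal divisor is supported on these if and only if it is the divisor of a unit $f\chi^m$ of $R$. So the relations are $\div\chi^m=0$, which is \eqref{rel2}, and
\[
\sum_{(z,v)}\mu(v)\ord_z(f)D_{(z,v)}=0\qquad(f\in k(C)^\star).
\]
Adjoining generators $[z]$ defined by \eqref{rel1} does not change the group. The last relations then read $\sum_{z\in C_\Sigma}\ord_z(f)[z]=0$, and these are the defining relations of $\Cl(C_\Sigma)$.
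\end{proof}

\subsection{Canonical class}\label{can}

Finally, we recover \cite[Th.~2.18]{LT16} by computing the divisor of one differential form. The form is the one used for torus actions in \cite[Th.~3.21]{PS}. Let $\Phi^+$ be the set of positive roots, $\Phi_I$ the set of roots in the span of $I$, and $\hat\alpha$ the coroot of $\alpha$. We use the classical fact (see \cite[II.4.2]{Jan}) that $-\sum_{\alpha\in S\setminus I}a_\alpha E_\alpha$ is a canonical divisor on $G/P$, where
\[
a_\alpha=\sum_{\beta\in\Phi^+\setminus\Phi_I}\langle\beta,\hat\alpha\rangle.
\]

\begin{theorem}\label{canonical}
If $\sum_{z\in C}b_z[z]$ is a canonical divisor on $C$, then
\[
\sum_{(z,v)\in\Ver(\Sigma)}\bigl(\mu(v)b_z+\mu(v)-1\bigr)D_{(z,v)}-\sum_{\rho\in\Ray(\Sigma)}D_\rho-\sum_{\alpha\in S\setminus I}a_\alpha D_\alpha
\]
is a canonical divisor on $X(\Sigma)$.
\end{theorem}

\begin{proof}
Take rational forms of top degree on $C$ and on $G/P$ with the above divisors, and let $\eta$ be their exterior product on $Y$. For a basis $e_1,\dots,e_n$ of $M$, put
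\[
\omega=\eta\wedge\frac{d\chi^{e_1}}{\chi^{e_1}}\wedge\dots\wedge\frac{d\chi^{e_n}}{\chi^{e_n}}.
\]
As $\eta$ has top degree on $Y$, multiplying the $\chi^{e_i}$ by elements of $k(Y)^\star$ leaves $\omega$ unchanged. We may thus replace them by the fiber coordinates of any local trivialization of the $K$-torsor $Z\to Y$. This shows that the divisor of $\omega$ on $Z$ is the pull-back of $\div\eta$. So $\omega$ has order $-a_\alpha$ along $D_\alpha$, and order $0$ at the elements of $\HH$.

Now let $D$ be a $G$-divisor of $X(\Sigma)$, with $v_D=[(z,u,l)]$. Let $t\in k(C)$ be a uniformizer at $z$, and let $y_1,\dots,y_s$ be coordinates on $\Omega$. The group of monomials $t^j\chi^m$ is free of rank $n+1$, and $v_D$ maps it onto $\ZZ$. Choose a basis $\xi_0,\dots,\xi_n$ of this group with $v_D(\xi_0)=1$ and $v_D(\xi_i)=0$ for $i\geq1$. Writing $\eta=c\,\frac{dt}{t}\wedge dy_1\wedge\dots\wedge dy_s$, we have $\ord_z c=b_z+1$ and
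\[
\omega=\pm\frac{c}{\xi_0\cdots\xi_n}\,d\xi_0\wedge\dots\wedge d\xi_n\wedge dy_1\wedge\dots\wedge dy_s.
\]
A non-zero polynomial in $\xi_1,\dots,\xi_n,y_1,\dots,y_s$ is a sum of terms $p_{j,m}(y)t^j\chi^m$ with $\langle m,u\rangle+lj=0$, so it has valuation $0$ by Lemma~\ref{formula}. Hence these $n+s$ functions restrict to a transcendence basis of $k(D)$, which is separating in characteristic zero. Together with the uniformizer $\xi_0$, they form a system of \'etale coordinates at the generic point of $D$. The order of $\omega$ along $D$ is therefore
\[
v_D(c)-1=l(b_z+1)-1.
\]
By Theorem~\ref{main}, either $D=D_{(z,v)}$ and $l=\mu(v)$, or $D=D_\rho$ and $l=0$. This gives the stated coefficients.
\end{proof}

\begin{thebibliography}{LT16}

\bibitem[AH]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[AKP]{AKP} K.~Altmann, V.~Kiritchenko and L.~Petersen, \emph{Merging divisorial with colored fans}, Michigan Math. J. \textbf{64} (2015), 3--38; arXiv:1210.4523.

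\bibitem[FZ]{FZ} H.~Flenner and M.~Zaidenberg, \emph{Normal affine surfaces with $\mathbb{C}^*$-actions}, Osaka J. Math. \textbf{40} (2003), 981--1009.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kn90]{Kn90} F.~Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. \textbf{99} (1990), 1--23.

\bibitem[Kn93]{Kn93} F.~Knop, \emph{\"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind}, Math. Ann. \textbf{295} (1993), 333--363.

\bibitem[La]{La} K.~Langlois, \emph{On the classification of normal $G$-varieties with spherical orbits}, arXiv:1610.02837.

\bibitem[LT16]{LT16} K.~Langlois and R.~Terpereau, \emph{On the geometry of normal horospherical $G$-varieties of complexity one}, J. Lie Theory \textbf{26} (2016), 49--78; arXiv:1411.2480.

\bibitem[LT17]{LT17} K.~Langlois and R.~Terpereau, \emph{The Cox ring of a complexity-one horospherical variety}, Arch. Math. \textbf{108} (2017), 17--27; arXiv:1603.06919.

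\bibitem[LV]{LV} D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[PS]{PS} L.~Petersen and H.~S\"u\ss, \emph{Torus invariant divisors}, Israel J. Math. \textbf{182} (2011), 481--504; arXiv:0811.0517.

\bibitem[Ti97]{Ti97} D.~A.~Timashev, \emph{Classification of $G$-varieties of complexity $1$}, Izv. Math. \textbf{61} (1997), 363--397.

\bibitem[Ti11]{Ti11} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011; preliminary version arXiv:math/0602228.

\end{thebibliography}

\end{document}
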